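\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathbb F}
\newcommand{\HM}{\check{HM}}
\newcommand{\s}{\mathfrak s}

\begin{document}

\title{Taut foliations, sutured Floer homology, and graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer and Clay showed that a graph manifold with left-orderable fundamental group is not an L-space. We give a quantitative form of their theorem, which applies to every rational homology $3$-sphere $W$ with a co-oriented taut foliation. If $V_1,\ldots,V_n$ are complementary regions of a sublamination, each with two boundary leaves, then $HF_{red}(W)$ contains $\bigotimes SFH(V_i)$ as a direct summand. For graph manifolds this turns information about left-orders into lower bounds for Floer homology. The bounds are sharp.
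\end{abstract}

\maketitle

\section{Introduction}

According to \cite[Conjecture 1]{BGW}, an irreducible rational homology $3$-sphere $W$ should have left-orderable fundamental group exactly when it is not an L-space, that is, when $HF_{red}(W)\neq0$. Boyer and Clay \cite{BC2} proved the forward implication for graph manifolds, starting from the taut foliations they had built in \cite{BC1}. Hanselman, Rasmussen, Rasmussen and Watson \cite{HRRW} proved the converse for the same class, and Li \cite{Li} proved the forward implication in Heegaard genus two. By work of Ozsv\'ath and Szab\'o \cite{OS1}, Bowden \cite{Bo}, and Kazez and Roberts \cite{KR1}, any co-oriented taut foliation on $W$ forces $HF_{red}(W)\ne0$. Lin \cite{Lin} refined this: the $\F[U]$-module $HF_{red}(W)$ has a direct summand $\F$. Here and below, $\F=\mathbb Z/2$.

Each of these results produces a single Floer class. We show that the topology lying between the leaves of the foliation produces many more. A complementary region $V$ of a sublamination has a compact sutured core, whose sutured Floer homology we denote by $SFH(V)$ (see \S\ref{regions}).

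\begin{theorem}\label{main}
Let $W$ be a rational homology $3$-sphere with a co-oriented taut foliation. Let $V_1,\ldots,V_n$ $(n\geq0)$ be distinct complementary regions of a sublamination, each with exactly two boundary leaves, and set $d=\prod_i\dim SFH(V_i)$. Then the $\F[U]$-module $HF_{red}(W)$ has a direct summand $\F^d$. In particular,
$$\dim\widehat{HF}(W)\geq|H_1(W)|+2\prod_{i=1}^n\dim SFH(V_i).$$
\end{theorem}

No smoothness is assumed. The case $n=0$ is Lin's theorem, and with \cite{BC1} it gives the main theorem of \cite{BC2}. Theorem \ref{main} is a counterpart, for non-compact leaves, of Juh\'asz's theorem \cite{Ju2} that decomposing along a compact surface splits off a summand of Floer homology.

\begin{corollary}\label{exponential}
If $k$ of the regions $V_i$ are not products, then $\dim HF_{red}(W)\geq2^k$. In particular, if $\dim\widehat{HF}(W)=|H_1(W)|+2$, then every complementary region with two boundary leaves is a product.
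\end{corollary}

We deduce Theorem \ref{main} from a statement in which the manifold placed between the leaves need not be foliated. Let $R=R_1\sqcup\ldots\sqcup R_n$ be a compact oriented surface in a closed, connected, oriented $3$-manifold $W_0$, where each $R_i$ is connected and has non-empty boundary. A {\it filling} of $R$ is a union $N=N_1\sqcup\ldots\sqcup N_n$ of compact, connected, oriented $3$-manifolds with orientation-preserving identifications $\partial N_i=\partial(R_i\times I)$. It is a balanced sutured manifold. Let $W_0[N]$ be the result of replacing a neighbourhood $R\times I$ of $R$ by $N$.

\begin{theorem}\label{insertion}
Let $\mathcal F_0$ be a co-oriented foliation of $W_0$ without compact leaves. Suppose that the $R_i$ lie in distinct leaves $L_i$, and that no component of $L_i\setminus R_i$ has compact closure in $L_i$. If $N$ is a filling of $R$ for which $W_0[N]$ is a rational homology sphere, then $HF_{red}(W_0[N])$ has a direct summand $\F^d$, where $d=\dim SFH(N)$.
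\end{theorem}

Here is the consequence for left-orders on graph manifolds. A primitive class $h\in\pi_1(\partial V)$ on the boundary torus of $V$ is {\it order-detected in $V$} if $\pi_1(V)$ has a left-order whose restriction to $\pi_1(\partial V)$ makes $\langle h\rangle$ convex. We write $SFH(V,h)$ for the sutured Floer homology of $V$ with two sutures of slope $h$.

\begin{theorem}\label{graph}
Let $W$ be a graph manifold rational homology $3$-sphere, and let $M$ be a piece of $W$ with planar base, regular fibre $h$, and exceptional fibres of orders $a_1,\ldots,a_m$. Let $V_1,\ldots,V_r$ $(r\geq 2)$ be the components of $\overline{W\setminus M}$. Suppose that for $j=1,2$ the class $h$ is order-detected in $V_j$ and is not its rational longitude. Then $HF_{red}(W)$ has a direct summand $\F^d$, where
$$d=a_1\cdots a_m\prod_{j=3}^r\dim SFH(V_j,h).$$
\end{theorem}

For every $d\geq 1$ there are examples in which $HF_{red}$ is exactly $\F^d$, among both graph manifolds and surgeries on the figure-eight knot (\S\ref{sharp}).

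Our argument does not reach regions with more than two boundary leaves, because these cannot be refilled by a product. We leave that case open.

\begin{question}
Does Theorem \ref{main} hold for arbitrary complementary regions?
\end{question}

To prove Theorem \ref{insertion} we construct, for every filling $N$, a map $\theta_N$ between two copies of $SFH(N)$ which factors through the Floer homology of $W_0[N]$. When $N$ is a product, $\theta_N$ computes the Seiberg--Witten invariant of a symplectic manifold, so it is an isomorphism. This step is the capping argument of \cite{El,KMOS,OS1}, on which \cite{Lin} also rests. The maps $\theta_N$ commute with surgery exact triangles, and the five lemma then carries the isomorphism to all fillings.

We collect background in \S\ref{background}. In \S\ref{triads} we show that products generate all fillings under surgery triads, and in \S\ref{pages} we place $R$ in pages of open books for both contact approximations of $\mathcal F_0$. Theorem \ref{insertion} is proved in \S\ref{proof}, Theorem \ref{graph} in \S\ref{graphs}, and Theorem \ref{main} in \S\ref{last}.

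\section{Background}\label{background}

\subsection{Foliations}\label{foliations}
Foliations are topological and co-oriented. A foliation is {\it taut} if each leaf meets a closed transversal. A foliation of a closed manifold without compact leaves is taut. Conversely, a taut foliation of a rational homology sphere has no compact leaves, since such a leaf would separate.

A foliation is $C^{\infty,0}$ if its leaves are smooth and its tangent plane field is continuous. We use three facts about foliations of closed oriented $3$-manifolds.
\begin{itemize}
\item[(F1)] A taut foliation is isotopic to a $C^{\infty,0}$ foliation transverse to a smooth volume-preserving flow \cite{Ca,CKR}.
\item[(F2)] Let $L$ be a leaf of a $C^{\infty,0}$ foliation transverse to a smooth flow. One can thicken $L$ along the flow to $L\times I$ and insert any smooth foliated $I$-bundle over $L$, so that the result is $C^{\infty,0}$ and transverse to the flow \cite{KR2}.
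\item[(F3)] The tangent field of a $C^{\infty,0}$ foliation without spherical leaves is a $C^0$ limit of smooth positive contact structures, and also of smooth negative ones \cite{Bo,KR1}.
\end{itemize}

\subsection{Complementary regions}\label{regions}
Let $\mathcal F$ be a taut foliation of a rational homology sphere $W$. A {\it sublamination} is a non-empty closed union of leaves, and a {\it complementary region} is the path-metric completion $V$ of a component of its complement. The boundary leaves of $V$ are the components of $\partial V$.

By the octopus decomposition \cite[\S5.2]{CC}, $V=N\cup(E\times I)$, where $N$ is compact and connected, $E$ is a surface, and $N$ meets $E\times I$ in finitely many annuli $\partial E\times I$ transverse to $\mathcal F$. After absorbing the compact components of $E\times I$ into $N$, we call $N$ a {\it core} of $V$. It is a sutured manifold with $R_+\cup R_-=N\cap\partial V$. It carries a taut foliation, so it is taut and $\chi(R_+)=\chi(R_-)$ \cite{Ga}. A larger core is obtained from $N$ by adding product $1$-handles, which does not change sutured Floer homology \cite{Ju1}. Hence $SFH(V)=SFH(N)$ is well-defined.

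If $V$ has two boundary leaves, then one lies on each side, and we can choose $N$ so that $R_+$ and $R_-$ are connected. They have the same Euler characteristic and the same number of boundary circles. Thus $N$ is a filling of $R_+$.

\subsection{Floer homology}\label{floer}
We work with monopole Floer homology $\HM$ over $\F$ \cite{KM1}, which is isomorphic to $HF^+$ as an $\F[U]$-module \cite{KLT}. For a rational homology sphere $W$ we therefore have $HF_{red}(W)\cong\HM(W)/U^k\HM(W)$ for $k\gg0$. Unless a spin$^c$ structure is specified, cobordism maps are summed over all of them.

A {\it surgery triad} consists of the Dehn fillings of a knot exterior along three slopes which are pairwise at distance one. Suitably ordered, the groups $\HM$ of a triad of closed manifolds form an exact triangle whose maps are induced by the $2$-handle cobordisms \cite[Theorem 2.4]{KMOS}.

If $\Sigma\subset Y$ is a closed, connected, oriented surface of genus $g\geq3$, let $HM(Y|\Sigma)$ be the sum of the groups $\HM(Y,\s)$ with $\langle c_1(\s),\Sigma\rangle=2g-2$. We need the following results of Kronheimer and Mrowka \cite{KM2}.
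\begin{itemize}
\item[(M1)] If $Y$ fibres over the circle with fibre $\Sigma$, then $HM(Y|\Sigma)=\F$.
\item[(M2)] If $\Sigma$ is compressible, then $HM(Y|\Sigma)=0$, by the adjunction inequality.
\item[(M3)] Suppose that $Y$ cut along $\Sigma$ is obtained from a balanced sutured manifold $N$ by attaching $T\times I$ along the sutures, where $T$ is connected and has positive genus. Then $HM(Y|\Sigma)$ is the sutured monopole homology of $N$, which is isomorphic to $SFH(N)$ by \cite{Le,KLT}.
\item[(M4)] $U$ acts as zero on $HM(Y|\Sigma)$.
\end{itemize}
For (M4), recall that the excision isomorphism
$$HM(Y|\Sigma)\otimes HM(\Sigma\times S^1|\Sigma)\to HM(Y|\Sigma)$$
is induced by a connected cobordism. It therefore carries the action of $U$ on either factor to the action on the target. The second factor is $\F$, on which $U$ vanishes for degree reasons.

\section{Generating fillings by surgery triads}\label{triads}

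A filling of $R$ is a {\it product filling} if each $N_i$ is the mapping cylinder of a diffeomorphism of $R_i$ fixing the boundary. Call a set of fillings {\it saturated} if, whenever it contains two members of a surgery triad on a knot in the interior, it contains the third.

Generation of $3$-manifolds by surgery triads has been studied by Baldwin and Bloom and by Culler. We prove the version we need by a variant of Lickorish's twisting argument \cite{Lk}.

\begin{lemma}\label{curves}
Let $m$ and $c$ be transverse non-separating simple closed curves on a compact, connected, orientable surface $\Sigma$, with $|m\cap c|=k\neq1$. There are a one-holed torus $Q\subset\Sigma$ containing $c$ and curves $c_1,c_2\subset Q$ such that $c,c_1,c_2$ are pairwise at distance one in $Q$, and such that $|m\cap c_i|=1$ if $k=0$, while $0<|m\cap c_i|<k$ if $k\geq2$.
\end{lemma}

\begin{proof}
If $k=0$, choose $c_1$ meeting each of $m$ and $c$ once. Let $Q$ be a neighbourhood of $c\cup c_1$, and let $c_2$ be a resolution of $c\cup c_1$.

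Suppose that $k\geq2$, and call the components of $c\setminus m$ {\it edges}. It suffices to find an arc $a$, with interior disjoint from $m\cup c$, which runs from the left side of one edge to the right side of a different edge. For then a neighbourhood $Q$ of $c\cup a$ is a one-holed torus, and the two curves formed by $a$ and an arc of $c$ have the required properties.

If some arc of $m\setminus c$ runs from the left side of $c$ to the right side, then its endpoints are distinct, and $m$ crosses $c$ in the same direction at both. A parallel copy of this arc is the required $a$.

Otherwise each arc of $m\setminus c$ returns to the side of $c$ from which it started. Since $\Sigma\setminus c$ is connected, some component $D$ of $\Sigma\setminus(m\cup c)$ abuts both sides of $c$. We can find $a$ in $D$ unless $D$ abuts only one edge $e$. In that case, on each side of $c$, the arc of $m\setminus c$ leaving one endpoint of $e$ must end at the other. Then $m$ is the union of these two arcs, and it separates $D\cup e$ from the other edge. This contradicts the hypothesis on $m$.
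\end{proof}

\begin{proposition}\label{generation}
A saturated set $\mathcal C$ which contains all product fillings contains all fillings.
\end{proposition}

\begin{proof}
Each $N_i$ is built from $R_i\times I$ by attaching some $1$-handles to the top, followed by the same number of $2$-handles. All the intermediate level surfaces are connected, since the last one is. We induct on the total number of handles. If there are none, then $N$ is a product filling.

Otherwise, in a component which has handles, let $\Sigma$ be the level surface between the last $1$-handle and the first $2$-handle. Let $m\subset\Sigma$ be the belt circle of the former and $c\subset\Sigma$ the attaching circle of the latter. Both are non-separating. If $|m\cap c|=1$, the handles cancel and $N\in\mathcal C$.

If not, apply Lemma \ref{curves}. Attaching a $2$-handle along a non-separating curve in $Q$ has the same effect as attaching one along $\partial Q$ and then Dehn filling the resulting torus along that curve. So replacing $c$ by $c_1$ or by $c_2$ gives two fillings which form a triad with $N$. Both have the same number of handles as $N$. A second induction, on $|m\cap c|$, shows that $N\in\mathcal C$ whenever $|m\cap c|\geq1$, and the case $|m\cap c|=0$ then follows.
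\end{proof}

\section{Placing subsurfaces of leaves in pages}\label{pages}

The purpose of this section is to prove the following proposition.

\begin{proposition}\label{page}
Let $W_0,\mathcal F_0,R$ be as in Theorem \ref{insertion}. There are a closed $2$-form $\omega$, a positive contact structure $\xi_+$ and a negative contact structure $\xi_-$ on $W_0$ with $\omega|\xi_\pm>0$, such that $R$ is isotopic into the interior of a page $S_\pm$ of an open book supporting $\xi_\pm$. Moreover, we can take $\partial S_\pm$ to be connected, and the complement of $R$ in $S_\pm$ to be connected and of arbitrarily large genus.
\end{proposition}

The {\it ribbon} of a Legendrian graph $\Gamma$ in $(W_0,\xi)$ is a thin surface which has $\Gamma$ as a spine and is tangent to $\xi$ along $\Gamma$. We will insert holonomy which forces every nearby contact structure to have a ribbon isotopic to $R$. The use of contracting holonomy to control contact approximations comes from \cite{ET,Bo,KR1}.

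\subsection{A model foliation}

\begin{lemma}\label{model}
Let $P$ be a compact, connected, oriented surface with non-empty boundary, and let $P\times[-2,2]$ be smoothly embedded in $W_0$. There is a smooth foliation $\mathcal G$ of $P\times[-2,2]$, transverse to the intervals and horizontal near $P\times\{\pm2\}$, with the following property. Every positive contact structure $\xi$ on $W_0$ which is sufficiently $C^0$-close to $T\mathcal G$ on $P\times[-2,2]$ contains a Legendrian graph whose ribbon is isotopic to $P\times\{0\}$. The same holds, with another $\mathcal G$, for negative contact structures.
\end{lemma}

\begin{proof}
The last assertion follows by reversing the orientation of $W_0$, and the case of a disk is trivial.

Write $P$ as the union of an annulus $A=S^1\times[-1,1]$ and disjoint bands, with at most one foot on $S^1\times\{-1\}$ and all other feet on $S^1\times\{1\}$. (Take $A$ to be boundary-parallel if $\partial P$ is disconnected, and non-separating otherwise.) Use positively oriented coordinates $(x,y,z)$ on $A\times[-2,2]$. Over $A$, let $\mathcal G$ be invariant in $y$ and equal to $\ker(dz+z\,dx)$ for $|z|\leq1$. Extend it over each band so that the core of the band lifts to an arc in a leaf whose ends have height $-\frac12$ over $y=1$ and height $0$ over $y=-1$.

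Let $\xi$ be close to $T\mathcal G$. Change the coordinate $z$ over $A$, keeping it fixed on $y=0$, so that it is constant along the Legendrian lifts of the $y$-lines. This change is $C^0$-small. For $|z|\leq\frac34$ we now have
$$\xi=\ker(dz-f\,dx),\qquad \partial_yf>0,$$
and $f(x,0,z)$ is uniformly close to $-z$. Hence the equation $z'=f(x,0,z)$ has periodic solutions, all of them close to $0$. Let $u(x)$ be the lowest. Every solution which starts below $u$ converges to $u$.

Lift the core of each band to a Legendrian arc. If the band has a foot on $y=-1$, start there at height $u(x)$. Otherwise start at either foot at height $-\frac12$. Since $\mathcal G$ is smooth and $\xi$ is close to it, all ends of these arcs on $y=1$ have height close to $-\frac12$. Their $x$-coordinates are fixed and distinct, so they lie on the graph of a function $v(x)$ which is $C^1$-close to $-\frac12$. In particular $f(x,1,v(x))>f(x,0,v(x))>v'(x)$. Consider the annulus
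$$B=\{y=1,\ v(x)\leq z\leq u(x)\}.$$

We claim that each solution $w$ of $z'=f(x,1,z)$ starting on the graph of $v$ crosses $B$ to the graph of $u$. It cannot return to the graph of $v$. If it stayed below $u$, it would lie above a solution of $z'=f(x,0,z)$, and so $u-w$ would tend to $0$. But where $u-w$ is small, $(w-u)'=f(x,1,w)-f(x,0,u)$ is bounded below by a positive constant. This proves the claim.

Let $\Gamma$ be the union of
\begin{itemize}
\item the circle $\ell=\{y=0,\ z=u(x)\}$;
\item the lifts of the cores of the bands;
\item the solutions which cross $B$ from the ends of these lifts on $y=1$;
\item the $y$-segments in $\{z=u(x)\}$ which join the remaining free ends to $\ell$.
\end{itemize}
This is a Legendrian graph, with bivalent vertices at its corners. It is a spine of the piecewise smooth surface $P'$ formed by the annulus $\{z=u(x)\}$ over $A$, the annulus $B$, and sections over the bands which contain the lifted cores. The surface $P'$ is isotopic to $P\times\{0\}$.

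Finally, tilt $\partial_z$ slightly towards $+\partial_y$ near $B$. The resulting vector field is transverse to $\xi$, and $P'$ is a local cross-section of its flow, including along the two corner circles $\partial B$. The ribbon of $\Gamma$ is another local cross-section containing $\Gamma$. Sliding along the flow carries the ribbon to a regular neighbourhood of $\Gamma$ in $P'$.
\end{proof}

\subsection{Proof of Proposition \ref{page}}
By (F1) we may suppose that $\mathcal F_0$ is $C^{\infty,0}$ and transverse to a volume-preserving vector field $X$, and that $R$ is smooth. Put $\omega=\iota_X\mathrm{vol}$.

Stack the two models of Lemma \ref{model} to form a foliated $I$-bundle over $R_i$. The hypothesis on $L_i\setminus R_i$ implies that $L_i$ is obtained from $R_i$ by adding $1$-handles and an open collar. So the bundle extends smoothly over $L_i$, and we insert it using (F2).

We can make the new foliation smooth over $R_i$. Indeed, over a slightly larger surface $R_i'\subset L_i$, the thickened region is a smooth interval bundle whose fibres are flow segments. It carries both the inserted foliation and a smooth copy of the model, and these have the same holonomy. Over the universal cover of $R_i'$, the leaves of the two foliations are therefore graphs which correspond equivariantly. Take convex combinations of corresponding graphs, using a cut-off function which selects the model over $R_i$ and the inserted foliation near $\partial R_i'$. The result is still $C^{\infty,0}$ and transverse to $X$.

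Now let $\xi_\pm$ be close approximations given by (F3). They are transverse to $X$, so we can orient them to have $\omega|\xi_\pm>0$. By Lemma \ref{model}, for each sign, $R$ is isotopic to the ribbon of a Legendrian graph.

In Giroux's construction \cite{Gi,Et}, any Legendrian graph can be included in the $1$-skeleton of a contact cell decomposition, and the ribbon of this $1$-skeleton is a page of a supporting open book. Each component of the complement of $R$ in this page meets the binding. Positive stabilisations now make this complement connected, make the binding connected, and raise the genus as much as we like. \qed

\section{Inserting a sutured manifold along a leaf}\label{proof}

In this section we prove Theorem \ref{insertion}. Let $W$ be the rational homology sphere in its statement.

\subsection{Reduction to a rational homology sphere}
If two distinct Dehn fillings of a knot exterior have positive first Betti number, then all of its fillings do. So the set of fillings $N$ of $R$ with $b_1(W_0[N])>0$ is saturated. It omits the filling which gives $W$, so by Proposition \ref{generation} it omits some product filling. That filling is obtained by cutting $W_0$ along $R$ and regluing by a diffeomorphism fixing $\partial R$. As $R$ lies in leaves, the foliation survives this operation, and so do the hypotheses of the theorem. We may therefore assume that $W_0$ is a rational homology sphere.

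\subsection{The maps $\theta_N$}
Apply Proposition \ref{page}. Choose the genus $g_\pm\geq3$ of $S_\pm$ so that
\begin{equation}\label{width}
2g_\pm-2>\text{the difference of any two degrees occurring in }HF_{red}(W_0).
\end{equation}
After isotoping the two open books separately, $R\times I$ is a product neighbourhood of a subsurface of a page in each. For any filling $N$, the bindings $\partial S_\pm$ are then knots in $W_0[N]$ disjoint from $N$.

Let $Y_\pm(N)$ be the result of page-framed surgery on $\partial S_\pm\subset W_0[N]$. The traces of these surgeries, with the first turned around, are cobordisms
$$Y_-(N)\xrightarrow{\ Z_-\ }W_0[N]\xrightarrow{\ Z_+\ }Y_+(N).$$
Capping off a page disjoint from $R\times I$ gives a closed surface $\Sigma_\pm\subset Y_\pm(N)$ of genus $g_\pm$. Its orientation is fixed in \S\ref{base}. By (M3),
$$H_\pm(N):=HM(Y_\pm(N)|\Sigma_\pm)\cong SFH(N).$$
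Define $\theta_N$ to be the composition
$$H_-(N)\xrightarrow{\ \alpha_N\ }\HM(W_0[N])\xrightarrow{\ \beta_N\ }H_+(N),$$
where $\alpha_N$ is the restriction of $\HM(Z_-)$, and $\beta_N$ is $\HM(Z_+)$ followed by projection. Let $\mathcal C$ be the set of fillings for which $\theta_N$ is an isomorphism.

\begin{lemma}\label{five}
The set $\mathcal C$ is saturated.
\end{lemma}

\begin{proof}
A triad of fillings gives exact triangles for the manifolds $Y_-(N)$ and for the manifolds $Y_+(N)$. The $2$-handles defining their maps are attached inside the fillings, away from $\Sigma_\pm$. The maps therefore preserve $\langle c_1,\Sigma_\pm\rangle$, and the groups $H_-$ and $H_+$ form exact triangles of their own. These $2$-handles are also disjoint from the handles of $Z_\pm$. Exchanging the order of attachment shows that the maps $\theta$ form a morphism between the two triangles. Now apply the five lemma.
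\end{proof}

\subsection{Product fillings}\label{base}

\begin{lemma}\label{trivial}
The trivial filling $R\times I$ belongs to $\mathcal C$.
\end{lemma}

\begin{proof}
Here $Y_\pm$ fibres with fibre $\Sigma_\pm$, so $H_\pm=\F$ by (M1). We must show that $\theta\neq0$.

The form $\omega$ extends to a symplectic form on $W_0\times[-1,1]$ which weakly fills $(W_0,\xi_+)\sqcup(-W_0,\xi_-)$ \cite{ET}. By \cite{El}, it extends over the $2$-handles of $Z_\pm$ so that the fibres $\Sigma_\pm$ are symplectic, and then over caps $C_\pm$ bounded by $Y_\pm$. We can take $b^+(C_\pm)\geq2$ (cf.\ \cite{OS1}). This gives a closed symplectic manifold
$$K=C_-\cup Z_-\cup Z_+\cup C_+.$$
Let $\s$ be its canonical spin$^c$ structure. Orient $\Sigma_\pm$ so that $\langle c_1(\s),\Sigma_\pm\rangle=2g_\pm-2$. By Taubes \cite{Ta}, the mod $2$ Seiberg--Witten invariant $SW(K,\s)$ equals $1$.

We have $H^1(W_0)=0$, and $H^1(Y_\pm)\cong\mathbb Z$ is generated by the dual of $\Sigma_\pm$. So the spin$^c$ structures which agree with $\s$ on each of the four pieces are
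$$\s_{k,l}=\s+k\,PD[\Sigma_+]+l\,PD[\Sigma_-],\qquad k,l\in\mathbb Z.$$
Cutting $K$ along $W_0$ expresses $SW(K,\s_{k,l})$ as the pairing of two homogeneous relative invariants, which lie in the reduced Floer homology of $W_0$ and of $-W_0$ \cite[Chapter 3]{KM1}. Both are non-zero when $k=l=0$. The degree of the invariant of $Z_+\cup C_+$ is determined by $c_1^2/4$, and so differs from its value at $k=0$ by $\pm k(2g_+-2)$. By \eqref{width}, this invariant vanishes unless $k=0$. Likewise the other vanishes unless $l=0$. Hence
$$\sum_{k,l}SW(K,\s_{k,l})=1.$$
By the composition law, this sum is obtained by applying
\begin{equation}\label{composite}
\HM(Z_+,\s)\circ\HM(Z_-,\s)\colon\HM(Y_-,\s)\to\HM(Y_+,\s)
\end{equation}
to the relative invariant of $C_-$ and evaluating on $C_+$. So \eqref{composite} is non-zero. In particular, its source and target are $H_-$ and $H_+$.

Finally, $Z_\pm$ is obtained from $Y_\pm\times I$ by attaching a $2$-handle along a curve which meets $\Sigma_\pm$ once. Thus $H^1(Y_\pm)\to H^2(Z_\pm,Y_\pm)$ is onto, and a spin$^c$ structure on $Z_\pm$ is determined by its restriction to $Y_\pm$. It follows that $\theta$ equals \eqref{composite}.
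\end{proof}

\begin{lemma}\label{products}
Every product filling belongs to $\mathcal C$.
\end{lemma}

\begin{proof}
Let $N$ be a product filling, and let $c$ be a homotopically non-trivial simple closed curve in a level surface of $N$. Let $N^c$ be the result of surface-framed surgery on $c$. Then $N$, $N^c$ and the product filling obtained from $N$ by a Dehn twist of either sign along $c$ form a triad. The complement of $R$ in $\Sigma_\pm$ is connected and has positive genus, so $c$ is essential in $\Sigma_\pm$. Hence $\Sigma_\pm$ compresses in $Y_\pm(N^c)$, and $H_\pm(N^c)=0$ by (M2). Thus $N^c\in\mathcal C$. Such Dehn twists generate the mapping class group of each $R_i$, so the result follows from Lemmas \ref{five} and \ref{trivial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{insertion}]
By Lemmas \ref{five} and \ref{products} and Proposition \ref{generation}, $\theta_N=\beta_N\circ\alpha_N$ is an isomorphism for every filling $N$. Take the filling with $W_0[N]=W$. The maps $\alpha_N$ and $\beta_N$ commute with $U$, so
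$$\HM(W)\cong H_-(N)\oplus\ker\beta_N$$
as $\F[U]$-modules. By (M4), the first summand is $\F^d$ with trivial $U$-action. It therefore remains a summand of $\HM(W)/U^k\HM(W)\cong HF_{red}(W)$.
\end{proof}

\section{Graph manifolds and sharpness}\label{graphs}

\subsection{From left-orders to Floer homology}

\begin{proof}[Proof of Theorem \ref{graph}]
Fix $j\in\{1,2\}$ and a left-order on $\pi_1(V_j)$ detecting $h$. It determines a slope on each JSJ torus of $V_j$. On each piece, the resulting family of boundary slopes is order-detected, and hence foliation-detected \cite{BC1}. By the gluing theorem \cite[Theorem 5.1]{BC2}, $V_j$ has a taut foliation $\mathcal F_j$ which meets $\partial V_j$ transversely in a suspension foliation with a closed leaf $c_j$ of slope $h$.

The foliation $\mathcal F_j$ has no compact leaves. A closed leaf would separate $V_j$. A compact leaf with boundary would have coherently oriented boundary curves, so $h$ would be the rational longitude.

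Next we match the boundary foliations by thickening leaves, as in \cite{Ga,BC1}. Thicken the leaf $L_j$ containing $c_j$ to a product $L_j\times I$. Then $\partial V_j$ is the union of $c_j\times I$ and a foliated annulus $A_j$. Since $L_j$ is non-compact, we can cut $L_j\times I$ along (ray)$\times I$, for a proper ray starting on $c_j$, and reglue by any homeomorphism of $I$ fixing the endpoints. This prescribes the holonomy on $c_j\times I$ and leaves $A_j$ unchanged. Make $c_1\times I$ a copy of $A_2$, and $c_2\times I$ a copy of $A_1$. We can then glue $V_1$ to $V_2$, matching both the foliations and the oriented fibre classes $h$, by an orientation-reversing homeomorphism. The result is a closed manifold $W_0$ with a co-orientable foliation which has no compact leaves.

Let $R$ be an annular neighbourhood of $c_1\times\{0\}$ in its leaf. Each side of $R$ runs into a non-compact leaf of some $V_j$, so Theorem \ref{insertion} applies to $R$.

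Let $M_0\subset M$ be a neighbourhood of the union of $\partial V_1$, $\partial V_2$ and a vertical annulus joining them. It is the product of a pair of pants and a circle. The exterior of $R$ in $W_0$ is $V_1\cup M_0\cup V_2$. Hence $W=W_0[N]$, where
$$N=\overline{M\setminus M_0}\cup V_3\cup\ldots\cup V_r$$
has two sutures of slope $h$. Vertical product annuli cut $N$ into fibred solid tori with cores of orders $a_1,\ldots,a_m$ and copies of $V_3,\ldots,V_r$, each with two sutures of slope $h$. The boundary curves of these annuli are homologically non-trivial in $R_\pm$. So by \cite[Lemma 8.9]{Ju2}, $SFH(N)$ contains the tensor product of the sutured Floer homologies of these pieces. A solid torus with two sutures of winding number $a$ has sutured Floer homology of dimension $a$ \cite{Ju3}. Theorem \ref{insertion} completes the proof.
\end{proof}

\subsection{The bounds are attained}\label{sharp}
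The Floer groups quoted here are standard computations with the rational surgery formula \cite{OS2}.

Let $W$ be $p/q$-surgery on the connected sum of two right-handed trefoils, with $q\geq2$ and $p/q\geq3$. This graph manifold has a piece $M$ with one exceptional fibre, of order $q$. The manifolds $V_1,V_2$ are trefoil exteriors, and $h$ is their meridian, which is order-detected \cite{BC1}. Theorem \ref{graph} gives a summand $\F^q$, and in fact $HF_{red}(W)=\F^q$. For $q=1$ the same manifolds give equality in the case $n=0$ of Theorem \ref{main}.

Now let $W$ be $p/q$-surgery on the figure-eight knot, with $p\neq0$ and $q\geq1$. The stable foliation of the monodromy gives a co-oriented lamination of $W$, which is contained in a taut foliation. Its complementary region has two boundary leaves, and its core is a solid torus with two sutures of winding number $q$. Theorem \ref{main} gives a summand $\F^q$, and again $HF_{red}(W)=\F^q$.

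\section{Complementary regions bound Floer homology}\label{last}

\begin{proof}[Proof of Theorem \ref{main}]
If $n=0$, apply Theorem \ref{insertion} to the trivial filling of a disk in a leaf. Otherwise choose cores $N_i\subset V_i$ as in \S\ref{regions}, so that $N_i$ is a filling of a connected surface $R_i$. Replace each $N_i$ by $R_i\times I$, and call the resulting manifold $W_0$. This turns $V_i$ into a product $L_i\times I$, where $L_i$ is the union of $R_i$ and a surface without compact components.

Give each $L_i\times I$ the product foliation, and keep the original foliation elsewhere. The resulting foliation of $W_0$ has no compact leaves. The surfaces $R_i\times\{\frac12\}$ lie in distinct leaves and satisfy the hypothesis of Theorem \ref{insertion}. Since $W=W_0[N_1\sqcup\ldots\sqcup N_n]$ and the sutured Floer homology of a disjoint union is the tensor product, $HF_{red}(W)$ has a summand $\F^d$. Each cyclic summand of $HF_{red}(W)$ adds $2$ to $\dim\widehat{HF}(W)-|H_1(W)|$, which gives the stated inequality.
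\end{proof}

\begin{proof}[Proof of Corollary \ref{exponential}]
Each core $N_i$ is taut, so $SFH(N_i)\neq0$ \cite{Ju2}. It has connected boundary and lies in a rational homology sphere, so $H_2(N_i)=0$. If $V_i$ is not a product then neither is $N_i$, and in that case $\dim SFH(N_i)\geq2$ by Juh\'asz's product detection theorem \cite{Ju2,Ju3}. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
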